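# Free extensions of higher categories and permutohedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the $(\infty,n)$-category, symmetric monoidal or not, obtained from a given one by freely adjoining morphisms of any dimension, possibly subject to relations. Its morphisms are assembled from *contexts*, that is, morphisms with holes. Contexts of dimension $k+1$ form a colimit, over the faces of a permutohedron, of coends of contexts of dimension $k$. We deduce that computads for $(\infty,n)$-categories form a presheaf $\infty$-category, and we determine exactly which free strict 2-categories remain free as $(\infty,2)$-categories. We also prove two conjectures of Bianchi and disprove a third.

## 1. Introduction

### 1.1. Statement of results

This article determines the higher category that results from freely adjoining new morphisms to a given one. Bianchi [Bia] raised this problem for new morphisms of top dimension in a symmetric monoidal $(\infty,n)$-category. He computed the morphisms involving exactly one new generator, and used this to present the 2-category of graph cobordisms. We compute all morphisms, for generators of any dimension.

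Theorems A, B and C hold in two settings, which we treat in parallel. In the *plain* setting we work with $(\infty,n)$-categories. In the *symmetric monoidal* setting all categories, functors and extensions are symmetric monoidal.

Let $\mathcal C$ be an $(\infty,n)$-category and let $0\le k\le n$. A *$k$-boundary* is a pair of parallel $(k-1)$-morphisms; by convention there is a unique $0$-boundary. We write $\partial_k\mathcal C$ for the space of $k$-boundaries, and $\mathcal C(b)$ for the $(\infty,n-k)$-category of $k$-morphisms with boundary $b$.

For a finite set $T$ with a map $T\to\partial_k\mathcal C$, let $\mathcal C[T]$ be obtained by adjoining a $k$-morphism, called a *hole*, for each element of $T$. The category of *contexts* $\mathrm{Ctx}(T;b)$ is the part of $\mathcal C[T](b)$ in which each hole is used exactly once. Substituting morphisms of $\mathcal C$ for some holes gives a context with fewer holes.

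Our first result expresses every extension through contexts.

**Theorem A.** *Let $X\to\partial_k\mathcal C$ be a space of new $k$-morphisms. Let $Y\to X$ be a space of relations, each identifying a new morphism with a morphism of $\mathcal C$ that has the same boundary. Every $k$-boundary of the resulting extension $\mathcal C[X,Y]$ comes from $\mathcal C$, and*
$$\mathcal C[X,Y](b)\simeq\operatorname*{colim}_{T\in\square(X,Y)^{\mathrm{op}}}\mathrm{Ctx}(T;b).$$
*The objects of $\square(X,Y)$ are finite sets over $X$. Its morphisms are injections over $X$ with a lift of the complement to $Y$, and they act by substitution. If $Y$ is empty, then $\partial_k\mathcal C\simeq\partial_k\mathcal C[X]$ and*
$$\mathcal C[X](b)\simeq\coprod_{r\ge0}\Big(\operatorname*{colim}_{T\in X^r}\mathrm{Ctx}(T;b)\Big)_{h\Sigma_r}.$$

The proof works over any presentably symmetric monoidal base of enrichment. It also gives the following.

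**Corollary A.1.** *Conjecture 4.35 of* [Bia] *holds. In particular, the retraction of* [Bia, Theorem C] *is an equivalence.*

Our main result computes the contexts, by recursion on $k$. Fix a nonempty finite set $S$ of $(k+1)$-boundaries $(u_s,v_s)$ with $u_s,v_s\in\mathcal C(b_s)$, and fix $a,a'\in\mathcal C(b)$. For $T\subseteq S$ put
$$\mathcal L_T=\mathrm{Ctx}\big((b_t)_{t\in T};b\big),\qquad\text{so that}\qquad\mathcal L_\emptyset=\mathcal C(b).$$
These are contexts of dimension $k$. For $\ell\in\mathcal L_T$, let $\ell[u]$ and $\ell[v]$ be the results of substituting all the $u_t$, respectively all the $v_t$.

Let $\mathrm{OP}(S)$ be the poset of ordered partitions $\pi=(S_1|\cdots|S_q)$ of $S$ into nonempty blocks, with arrows pointing towards refinements. It is the opposite of the face poset of a permutohedron.

**Theorem B.** *For $0\le k<n$ there is a natural equivalence of $(\infty,n-k-1)$-categories*
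$$\mathrm{Ctx}\big(S;(a,a')\big)\simeq\operatorname*{colim}_{\pi\in\mathrm{OP}(S)}\mathrm{Comb}_\pi,$$
*where $\mathrm{Comb}_\pi$ is the enriched coend*
$$\int^{\ell_1\in\mathcal L_{S_1},\dots,\ell_q\in\mathcal L_{S_q}}\mathcal L_\emptyset(a,\ell_1[u])\times\mathcal L_\emptyset(\ell_1[v],\ell_2[u])\times\dots\times\mathcal L_\emptyset(\ell_q[v],a').$$
*The recursion starts with the contexts of dimension $0$.*

- *In the symmetric monoidal setting, $\mathcal L_T\simeq\mathcal C$ for all $T$, and substitution is given by the tensor product.*
- *In the plain setting, $\mathcal L_T$ is $\mathcal C$ if $T$ is empty, a point if $|T|=1$, and empty otherwise.*

Roughly speaking, a context is a sequence of layers, and the holes in the block $S_i$ are traversed simultaneously in the $i$-th layer. The permutohedron records all ways of interchanging holes, with all higher coherences.

For example, let $\mathcal C$ be a symmetric monoidal $(\infty,1)$-category, and write $u_T=\bigotimes_{t\in T}u_t$ and $v_T=\bigotimes_{t\in T}v_t$. Then
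$$\mathrm{Comb}_\pi\simeq\int^{c_1,\dots,c_q\in\mathcal C}\mathcal C(a,c_1\otimes u_{S_1})\times\mathcal C(c_1\otimes v_{S_1},c_2\otimes u_{S_2})\times\dots\times\mathcal C(c_q\otimes v_{S_q},a').$$

Contexts with a single hole are the morphisms of Bianchi's category $\dot{\mathcal T}^n(\mathcal C)$. This lets us settle his other two conjectures.

**Corollary B.1.** *Conjecture 5.29 of* [Bia] *holds: for an ungroup-like abelian monoid $M$ we have $\dot{\mathcal T}^n(\mathbf B^nM)\simeq\mathbf B\,\mathrm{SP}(S^{n-1},M)$. Conjecture 5.7 of* [Bia]*, on the core of $\dot{\mathcal T}^n(\mathcal C)$, fails for every $n\ge2$.*

An *$n$-computad* $\Gamma$ is the datum needed to build an $(\infty,n)$-category $F\Gamma$ by successively adjoining spaces of generators of dimensions $0,\dots,n$. Morphisms of computads send generators to generators.

**Theorem C.** *For every $n$, the $\infty$-category of $n$-computads is a presheaf $\infty$-category. The functor $F$ preserves weakly contractible limits, and in particular pullbacks.*

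The analogous statement for strict $n$-categories is false for $n\ge3$ [MZ].

Our last result compares strict and weak freeness. A *bubble* in a strict 2-category is a non-identity 2-morphism whose source and target are identity 1-morphisms.

**Theorem D.** *Let $\Gamma$ be a plain 2-computad with sets of generators. The canonical functor from the $(\infty,2)$-category $F\Gamma$ to the free strict 2-category on $\Gamma$ is an equivalence if and only if the latter has no bubbles.*

### 1.2. Organisation of the article

Section 2 collects the results that we quote. Section 3 proves Theorem A and Corollary A.1, and Section 4 proves Theorem B. Sections 5, 6 and 7 are independent of one another, and prove Corollary B.1, Theorem C and Theorem D respectively.

### 1.3. Motivation and earlier work

To verify a presentation of a higher category one must know what adjoining a generator does. For $k=n$, Bianchi shows that the lower morphisms are unchanged and computes the part of degree one. In higher degrees he obtains a retraction, which suffices for his application. For $n=2$, a category of one-hole contexts appears earlier in [HNP]. Other approaches to particular extensions include the free adjunction of adjoints [Abe] and the unfolding of symmetric monoidal categories [HN].

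Our proofs use several existing ideas.

- Theorem A is modelled on the usual description of pushouts of algebras over an operad. Its key lemma is a form of the equifibered property of [BS2].
- Theorem B rests on the necklace formula of Dugger–Spivak [DS], in the form proved by Barkan–Steinebrunner [BS1], who also iterate it to Segalify multisimplicial spaces.
- Permutohedra describe iterated loop spaces in [Mil], and directed paths in precubical sets in [Zie]. Coends like ours are known as combs for ordinary monoidal categories [Rom].

The approach to Theorem C by Artin gluing goes back to Carboni–Johnstone [CJ] and Batanin [Bat]. For algebraic weak $\omega$-categories the presheaf property is proved in [DFMRV]. We know of no earlier result of this kind for $(\infty,n)$-categories.

The pasting theorems of [HORR] and [Cam] concern computads without directed cycles, whereas Theorem D allows arbitrary ones in dimension two. Guetta [Gue] proposed bubbles as the obstruction to a homological form of Theorem D. Our proof uses a termination theorem of Delpeuch–Vicary [DV].

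## 2. Preliminaries

We write $\mathcal S$ for the $\infty$-category of spaces and $\mathrm{Cat}_n$ for that of $(\infty,n)$-categories. All limits and colimits are homotopy invariant.

### 2.1. Enriched categories

A *base change* is a colimit-preserving symmetric monoidal functor between presentably symmetric monoidal $\infty$-categories. For such a category $\mathcal V$, let $\mathrm{Fl}(\mathcal V)$ be the $\infty$-category of *flagged* $\mathcal V$-categories, called categorical algebras in [GH]. These have a space of objects, morphism objects and a coherent composition, but need not be complete. We use the following facts [GH, Hau3].

1. $\mathrm{Fl}(\mathcal V)$ is presentably symmetric monoidal. A base change $\Phi$ induces a base change on flagged categories, again written $\Phi$, which keeps the objects and applies $\Phi$ to morphism objects. This is functorial in $\Phi$, including for monoidal natural transformations.
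2. For $A\in\mathcal V$ there is a flagged category $\Sigma A$ with two objects. A functor $\Sigma A\to\mathcal C$ is a pair of objects $x,y$ and a map $A\to\mathcal C(x,y)$. The construction $\Sigma$ commutes with base change.
3. The complete flagged categories form a symmetric monoidal localisation of $\mathrm{Fl}(\mathcal V)$. The map to the completion is fully faithful and essentially surjective.

For $\mathcal C\in\mathrm{Fl}^k(\mathcal V)$ put $\partial_k\mathcal C=\mathrm{Map}(\Sigma^k\emptyset,\mathcal C)$. For $b\in\partial_k\mathcal C$, let $\mathcal C(b)\in\mathcal V$ be the iterated morphism object. Induction on $k$ gives
$$\partial_k(\Phi\mathcal C)\simeq\partial_k\mathcal C,\qquad(\Phi\mathcal C)(b)\simeq\Phi(\mathcal C(b)).\tag{2.1}$$

By (3), $\mathrm{Cat}_n$ is a symmetric monoidal localisation of $\mathrm{Fl}^k(\mathrm{Cat}_{n-k})$. Completion is surjective on components of $\partial_k$ and does not change the categories $\mathcal C(b)$.

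Graded objects are always tensored by convolution. Forgetting the grading is a base change, and so is taking degree zero of an $\mathbb N$-graded object.

**Lemma 2.1.** *Let $\mathcal D\in\mathrm{Fl}^k(\mathrm{Cat}_{n-k}^{\mathbb N})$ with $k\ge1$. If the degree zero part of $\mathcal D$ is complete, then so is the underlying ungraded category.*

*Proof.* The two have the same $j$-morphisms for $j<k$. They also have the same invertible $k$-morphisms, since these have degree zero. Completeness depends only on these data. ∎

### 2.2. Necklaces

Let $\mathcal V=\mathrm{Cat}_m$. Flagged $\mathcal V$-categories are the same as simplicial objects $K$ of $\mathcal V$ such that $K_0$ is a space and the Segal condition holds [Hau1, §7]. Write $L$ for Segalification. A colimit in $\mathrm{Cat}_{m+1}$ is computed by taking the levelwise colimit, applying $L$, and completing.

A *necklace* is a simplicial set $N=\Delta^{p_1}\vee\dots\vee\Delta^{p_j}$, with the simplices joined end to end. Necklaces and endpoint-preserving maps form a category $\mathrm{Nec}$. Let $K(N)(a,a')$ be the fibre of $K_{p_1}\times_{K_0}\dots\times_{K_0}K_{p_j}$ over the endpoints $(a,a')$.

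**Lemma 2.2.** *If $K_0$ is a space, then $(LK)_0\simeq K_0$ and, naturally in $K$,*
$$(LK)(a,a')\simeq\operatorname*{colim}_{N\in\mathrm{Nec}^{\mathrm{op}}}K(N)(a,a').$$

*Proof.* For $m=0$ this is [BS1, Theorem A]. In general, $\mathrm{Cat}_m$ is a localisation of the presheaves on Joyal's category $\Theta_m$, and the localisation functor preserves finite products [Rez]. It therefore preserves fibre products over spaces, which are colimits of products of fibres.

Apply the case $m=0$ at each object of $\Theta_m$, and then localise levelwise. The result is a Segal object with the universal property of $LK$, and its morphism objects are as stated. ∎

### 2.3. Bimodules

We keep $\mathcal V=\mathrm{Cat}_m$ and use the calculus of enriched bimodules [Hau2]. A flagged $\mathcal V$-category over $[1]$ with fibres $\mathcal A$ and $\mathcal B$ is the same as an $\mathcal A$-$\mathcal B$-bimodule. Gluing such categories end to end along their fibres gives a category over $[q]$, whose bimodule from $0$ to $q$ is the relative tensor product. Relative tensor products are realisations of bar constructions, and we write them as coends.

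Given functors $\mathcal A\xleftarrow{s}\mathcal L\xrightarrow{t}\mathcal B$, the double mapping cylinder $\mathcal A\sqcup_{\mathcal L}(\mathcal L\times[1])\sqcup_{\mathcal L}\mathcal B$ corresponds to the bimodule
$$\int^{\ell\in\mathcal L}\mathcal A(-,s\ell)\times\mathcal B(t\ell,-).\tag{2.2}$$
Indeed, $\mathcal L\times[1]$ corresponds to the identity bimodule of $\mathcal L$. Pushing out its two fibres is left adjoint to restriction of bimodules, so it is induction along $s$ and $t$.

## 3. Extensions and contexts

In this section $\mathcal V$ is any presentably symmetric monoidal $\infty$-category. The category $\mathcal C$ is an object of $\mathrm{Fl}^k(\mathcal V)$, or a commutative algebra there in the symmetric monoidal setting.

### 3.1. Definition of free extensions

Fix maps of spaces $Y\to X\to\partial_k\mathcal C$. We write $x(y)$ for the image of $y\in Y$ in $X$, and use the same letter for a point of $X$ and its boundary. Fix also morphisms $\gamma_y\colon\mathbf 1\to\mathcal C(x(y))$, naturally in $y$.

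A *pointed family* is a functor $A\colon X\to\mathcal V$ together with morphisms $\alpha_y\colon\mathbf 1\to A_{x(y)}$, naturally in $y$.

**Definition 3.1.** The extension $\mathcal C[A,Y]$ is the initial object $\mathcal D$ under $\mathcal C$ equipped with maps $A_x\to\mathcal D(x)$, natural in $x$, and identifications of the images of $\alpha_y$ and $\gamma_y$, natural in $y$. We omit $Y$ if it is empty, and write $X$ in place of $A$ if $A$ is constant at $\mathbf 1$.

The extension is a colimit of $\mathcal C$ and objects of the form $\Sigma^kZ$, or of the free commutative algebras on the latter. It therefore commutes with base change. Base change to the terminal category $\mathcal V=*$ turns $\mathcal C\to\mathcal C[A,Y]$ into an equivalence. By (2.1) we obtain
$$\partial_k\mathcal C\simeq\partial_k\mathcal C[A,Y].\tag{3.1}$$

**Definition 3.2.** Let $T$ be a finite set with a map to $\partial_k\mathcal C$. Enrich $\mathcal C[T]$ in $\mathbb N^T$-graded objects by placing $\mathcal C$ in degree zero and the hole $t$ in degree $e_t$. Then $\mathrm{Ctx}(T;b)$ is the summand of $\mathcal C[T](b)$ of degree $1^T=(1,\dots,1)$.

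**Notation 3.3.** Let $\square=\square(X,Y)$ be as in Theorem A. It is the symmetric monoidal envelope of the $\infty$-operad with colours $X$, nullary operations $Y$, and no other nontrivial operations. Symmetric monoidal functors out of $\square$ are thus pointed families.

We give $\mathcal V^\square=\mathrm{Fun}(\square^{\mathrm{op}},\mathcal V)$ the Day convolution. The presheaves $\xi_x$ represented by singletons form a pointed family $\xi$ in $\mathcal V^\square$.

### 3.2. The universal extension

**Lemma 3.4.** *Let $X'\to X$ be a map of spaces and let $j\colon\square(X',\emptyset)\to\square(X,Y)$ be the induced functor. Restriction $j^*$ is a base change under $\mathcal V$, and*
$$j^*\xi_x\simeq(Y_x\otimes\mathbf 1)\sqcup\operatorname*{colim}_{x'\in X'_x}\xi_{x'},$$
*where subscripts denote fibres over $x$.*

*Proof.* The functor $j^*$ preserves colimits and is $\mathcal V$-linear. It is lax symmetric monoidal, being right adjoint to left Kan extension. So it suffices to check strong monoidality on representables. There the structure map is
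$$\coprod_{T=U\sqcup U'}\square(jU,V)\times\square(jU',V')\longrightarrow\square(jT,V\sqcup V').$$
This is an equivalence, because an injection into a disjoint union is a pair of injections. The unit is preserved because only the empty set injects into the empty set.

Finally, $\square(jT,x)$ is $Y_x$ if $T$ is empty, a path space in $X$ if $T$ is a singleton, and empty otherwise. This gives the formula. ∎

**Proposition 3.5.** *The contexts $\mathrm{Ctx}(T;b)$ form a functor $\square^{\mathrm{op}}\to\mathcal V$, whose structure maps substitute the morphisms $\gamma_y$ for holes. For every base change $\mathcal V\to\mathcal U$ and every pointed family $A$ in $\mathcal U$ there is a natural equivalence*
$$\mathcal C[A,Y](b)\simeq\int^{T\in\square}\mathrm{Ctx}(T;b)\otimes A^{\otimes T},$$
*where $\mathcal C$ is regarded as enriched in $\mathcal U$.*

*Proof.* Put $\mathbb L=\mathcal C[\xi,Y](b)\in\mathcal V^\square$. The family $A$ determines a base change $\Phi_A\colon\mathcal V^\square\to\mathcal U$ under $\mathcal V$ that sends $\xi$ to $A$. It is given by $G\mapsto\int^TG_T\otimes A^{\otimes T}$. Extensions commute with base change, so (2.1) gives $\mathcal C[A,Y](b)\simeq\Phi_A\mathbb L$. It remains to identify $\mathbb L$.

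Fix $T\to X$ and apply Lemma 3.4 with $X'=T$. In $\mathcal C[j^*\xi,Y]$ the relations cancel the summands $Y_x\otimes\mathbf 1$. This extension therefore adjoins one morphism of weight $\xi_t$ for each $t\in T$. Left Kan extension along the cardinality map $\square(T,\emptyset)\to\mathbb N^T$ turns it into the graded category $\mathcal C[T]$. The fibre of the cardinality map over $1^T$ is contractible, so $\mathbb L_T\simeq\mathrm{Ctx}(T;b)$.

To identify the structure maps, let $A^T$ be the pointed family freely generated by one point for each $t\in T$, so that $\mathcal C[A^T,Y]\simeq\mathcal C[T]$. These points give a map
$$\mathbb L_T\to\mathbb L_T\otimes(A^T)^{\otimes T}\to\mathcal C[T](b),$$
which by the previous paragraph is the inclusion of the summand of degree $1^T$. By naturality in $A$, any $T$-indexed points of any family $A$ give the map $\mathbb L_T\to\mathcal C[A,Y](b)$ that fills the holes with those points.

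Now take a morphism $T\to T'$ in $\square$. It provides $T'$-indexed points of $A^T$, and the associated map $\mathbb L_{T'}\to\mathcal C[T](b)$ is substitution. By the defining relation of the coend, this map is also $\mathbb L_{T'}\to\mathbb L_T\subseteq\mathcal C[T](b)$. ∎

*Proof of Theorem A.* Take $\mathcal V=\mathcal U=\mathrm{Cat}_{n-k}$ and let $A$ be constant at the point. The extension of $(\infty,n)$-categories is the completion of the flagged extension. The first assertions follow from (3.1) and Proposition 3.5.

If $Y$ is empty, then $\square\simeq\coprod_r(X^r)_{h\Sigma_r}$. Giving the new morphisms degree one, we see that the degree zero part of the extension is $\mathcal C$. By Lemma 2.1 the flagged extension is already complete. ∎

### 3.3. Extensions iterated over a finite set

We recall Conjecture 4.35 of [Bia]. Work in the symmetric monoidal setting with $k=n$. Let
$$\mathcal C=\mathcal C_0\to\dots\to\mathcal C_m=\mathcal D,\qquad\mathcal C_i=\mathcal C_{i-1}[X_i,Y_i],$$
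and suppose that $\mathcal D$ has an $\mathbb N$-grading that is $0$ on $\mathcal C$ and $1$ on every $X_i$. For a finite set $S$, let $\mathcal D_S$ be the $S$-fold coproduct of $\mathcal D$ under $\mathcal C$. The conjecture asserts that the natural map
$$\mathcal D_S\longrightarrow\mathcal D\times_{\mathbf B^n\mathrm{Fin}^\simeq}\mathbf B^n(\mathrm{Fin}^\simeq)^S$$
is an equivalence.

*Proof of Corollary A.1.* Let $\mathcal V_1=\mathcal S^{\square(*,\emptyset)}$ be the category of symmetric sequences, with generator $\xi$. Colimit over $\mathrm{Fin}^\simeq$ is a base change $\mathcal V_1\to\mathcal S$, which we call forgetting weights.

We lift each $\mathcal C_i$ to a $\mathcal V_1$-enriched category $\widetilde{\mathcal C}_i$, starting from $\mathcal C$ in weight zero. The relations $Y_i$ land in degree one, and $\mathrm{Map}(\xi,G)$ is the degree one part of $G$. They therefore define a map from $\mathcal C[\xi_{Y_i}]$ to $\widetilde{\mathcal C}_{i-1}$, where $\xi_{Y_i}$ is the constant family. Put
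$$\widetilde{\mathcal C}_i=\widetilde{\mathcal C}_{i-1}\sqcup_{\mathcal C[\xi_{Y_i}]}\mathcal C[\xi_{X_i}].$$
Its weight zero part is $\mathcal C$. By Lemma 2.1, forgetting weights gives a complete category, which must be $\mathcal C_i$.

Let $\mathcal V_S=\mathcal S^{\square(S,\emptyset)}$, and let $\nabla\colon(\mathrm{Fin}^\simeq)^S\to\mathrm{Fin}^\simeq$ be disjoint union. By Lemma 3.4, $\nabla^*\colon\mathcal V_1\to\mathcal V_S$ is the base change sending $\xi$ to $\coprod_s\xi_s$. Let $\Phi_s$ be the base change sending $\xi$ to $\xi_s$. The inclusions of summands give monoidal transformations $\Phi_s\to\nabla^*$. For $\mathcal E$ under $\mathcal C$ we obtain a map
$$\coprod\nolimits_{s\in S}^{\mathcal C/}\Phi_s\mathcal E\longrightarrow\nabla^*\mathcal E.$$
Both sides preserve pushouts in $\mathcal E$. The map is an equivalence for $\mathcal E=\mathcal C[\xi_X]$, by the universal property, and hence for $\mathcal E=\widetilde{\mathcal C}_m$.

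Now forget weights. The left side becomes $\mathcal D_S$, again using Lemma 2.1. The right side has the same lower morphisms as $\mathcal D$, and its space of $n$-morphisms with boundary $b$ is $\mathcal D(b)\times_{\mathrm{Fin}^\simeq}(\mathrm{Fin}^\simeq)^S$. So it is the required pullback. Its projection to $\mathcal D$ restricts to the identity on each summand, and is thus the fold map.

In degree $1^S$ we find that $\mathcal D_S(b)_{1^S}\to\mathcal D(b)_{|S|}$ is pulled back from $*\to\mathbf B\Sigma_S$. The induced map on $\Sigma_S$-orbits is therefore an equivalence. ∎

## 4. The permutohedral formula

We use the notation of Theorem B, and put $\mathcal V=\mathrm{Cat}_{n-k-1}$ and $\mathcal W=\mathrm{Cat}_{n-k}$.

### 4.1. A cubical presentation

A $(k+1)$-morphism from $u_s$ to $v_s$ is a functor $[1]\to\mathcal C(b_s)$ with prescribed endpoints. Hence $\mathcal C[S]$ is also the completion of an extension in dimension $k$, with
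$$X=S,\qquad Y=S\times\{0,1\},\qquad A_s=[1]\in\mathcal W.$$
The objects of $\square=\square(X,Y)$ are finite sets $T$ over $S$, and its morphisms are the face inclusions $[1]^T\to[1]^{T'}$ compatible with the maps to $S$. We write $\mathcal L_T$ for the corresponding categories of $k$-dimensional contexts.

Apply Proposition 3.5 with $\mathcal U=\mathcal W_{/\mathbf B\mathbb N^S}$, placing the arrow of $A_s$ in degree $e_s$. This gives an equivalence of $\mathbb N^S$-graded categories
$$\mathcal C[S](b)\simeq\int^{T\in\square}\mathcal L_T\times[1]^T.\tag{4.1}$$
We must compute the morphisms from $a$ to $a'$ of degree $1^S$ on the right.

Let $K$ be the same coend, computed levelwise in simplicial objects of $\mathcal V$. In a $p$-simplex of $[1]^T$, each coordinate is constantly $0$, or is constantly $1$, or changes at one of the $p$ steps. So the functor $T\mapsto\mathrm{Hom}([p],[1]^T)$ is left Kan extended from the functor $T\mapsto\{1,\dots,p\}^T$ on the core $\square^\simeq$. It follows that
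$$K_p\simeq\operatorname*{colim}_{T\in\square^\simeq}(\mathcal L_T)_p\times\{1,\dots,p\}^T.\tag{4.2}$$
The term indexed by $T$ has degree $(|T_s|)_{s\in S}$. In particular $K_0\simeq(\mathcal L_\emptyset)_0$.

### 4.2. Combs

Let $P$ be the poset of subsets of $S$. We identify an ordered partition $\pi$ with the chain
$$\emptyset\subset S_1\subset S_1\cup S_2\subset\dots\subset S$$
in $P$. Refinement then becomes inclusion of chains.

**Definition 4.1.** For a subposet $Q\subseteq P$, let $\mathrm{Int}(Q)$ be the poset of intervals $I=[U,U']$ of $Q$. It maps to $\square$ by $[U,U']\mapsto U'\setminus U$. For an inclusion $[U,U']\subseteq[V,V']$, the elements of $U\setminus V$ are labelled $1$ and those of $V'\setminus U'$ are labelled $0$. Define the levelwise coend
$$K^Q=\int^{[U,U']\in\mathrm{Int}(Q)}\mathcal L_{U'\setminus U}\times[U,U'].$$
For $\pi\in\mathrm{OP}(S)$ define $\mathrm{Comb}_\pi=(LK^\pi)\big((\emptyset,a),(S,a')\big)$.

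This is functorial in $\pi$. Each simplex of $Q$ lies in a smallest interval, so
$$K^Q_p\simeq\coprod_{w\colon[p]\to Q}(\mathcal L_{w_p\setminus w_0})_p.\tag{4.3}$$

**Lemma 4.2.** *The category $\mathrm{Comb}_\pi$ is the coend displayed in Theorem B.*

*Proof.* The category $LK^\pi$ is the coend of Definition 4.1 computed in flagged $\mathcal V$-categories. A finite linear order is the colimit of its spine. Hence the diagram $I\mapsto I$ on $\mathrm{Int}(\pi)$ is left Kan extended from the intervals of length at most one.

The coend can therefore be taken over these intervals alone. It is then the result of gluing end to end the double mapping cylinders of
$$\mathcal L_\emptyset\xleftarrow{\ [u]\ }\mathcal L_{S_i}\xrightarrow{\ [v]\ }\mathcal L_\emptyset,\qquad i=1,\dots,q.$$
By Subsection 2.3, its bimodule from the first to the last vertex is the tensor product over $\mathcal L_\emptyset$ of the bimodules (2.2). Cancelling the identity bimodules of $\mathcal L_\emptyset$ gives the stated formula. ∎

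*Proof of Theorem B.* By (4.1) and Lemma 2.2, $\mathrm{Ctx}(S;(a,a'))$ is the colimit over $N\in\mathrm{Nec}^{\mathrm{op}}$ of the degree $1^S$ part of $K(N)(a,a')$.

By (4.2), this part is a coproduct indexed by the functions from $S$ to the set of edges in the spine of $N$. Such a function is the same as a map $w\colon N\to P$ sending the endpoints to $\emptyset$ and $S$. Comparing with (4.3), the natural map $K^P\to K$ gives an equivalence
$$K^P(N)\big((\emptyset,a),(S,a')\big)\simeq K(N)(a,a')_{1^S}.$$

The image of $w$ is a chain $\pi_w$ from $\emptyset$ to $S$. The summand indexed by $w$ lies in $K^\pi(N)$ exactly when $\pi\supseteq\pi_w$. The poset of these $\pi$ has a least element, so it is contractible. Therefore
$$\operatorname*{colim}_{\pi\in\mathrm{OP}(S)}K^\pi(N)\big((\emptyset,a),(S,a')\big)\simeq K^P(N)\big((\emptyset,a),(S,a')\big).$$
Take the colimit over $N$, interchange the two colimits, and apply Lemma 2.2 to each $K^\pi$. Together with Lemma 4.2 this proves the formula.

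In dimension $0$ we have $\mathcal C[T]\simeq\mathcal C\sqcup T$ in the plain setting, and $\mathcal C[T]\simeq\mathcal C\times(\mathrm{Fin}^\simeq)^T$ in the symmetric monoidal one. This gives the initial cases. ∎

**Remark 4.3.** The map $\mathrm{Comb}_\pi\to\mathrm{Ctx}(S;(a,a'))$ fills each layer $\ell_i$ with the new $(k+1)$-morphisms and composes the results.

The substitution functors needed for the next step of the recursion can also be read off from (4.1). Substituting $f\colon u_s\to v_s$ fills the corresponding holes of $\mathcal L_T$ with the arrow $f\colon[1]\to\mathcal C(b_s)$.

### 4.3. Adjoining morphisms above the top dimension

Suppose that $\mathcal C$ is an $(\infty,k)$-category, so that all its $k$-dimensional contexts form spaces. We pass to total spaces over all boundaries.

**Notation 4.4.** Let $B=\partial_k\mathcal C$, and let $C\to B$ be the space of all $k$-morphisms. Let $L_T\to B^T\times B$ be the space of all contexts with holes indexed by $T$. For a space $Z\to\partial_{k+1}\mathcal C=C\times_BC$, the space of *layers* is
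$$\Lambda_T(Z)=L_T\times_{B^T}Z^T.$$
It has source and target maps to $C$, given by $\ell[u]$ and $\ell[v]$. Let $C'(Z)$ be the space of all $(k+1)$-morphisms of $\mathcal C[Z]$.

**Corollary 4.5.** *Naturally in $\mathcal C$ and $Z$,*
$$C'(Z)\simeq C\sqcup\coprod_{r\ge1}\Big(\operatorname*{colim}_{\pi\in\mathrm{OP}(\{1,\dots,r\})}\Lambda_{S_1}(Z)\times_C\dots\times_C\Lambda_{S_q}(Z)\Big)_{h\Sigma_r}.$$
*Splitting a block $T$ into $(T'|T'')$ acts by $\ell\mapsto(\ell[u_{T''}],\ell[v_{T'}])$, where only the indicated holes are filled.*

*Proof.* Combine Theorems A and B, noting that coends over spaces are fibre products. For the last assertion, use the 2-simplex in (4.3) that is labelled by $\ell$ and lies over the two consecutive steps $T'$ and $T''$. Its long edge is $\ell$, and its short edges are the two stated layers. ∎

**Example 4.6.** For the terminal category in the plain setting, Theorem B gives the recursion
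$$\mathrm{Conf}_S(\mathbb R^{k+1})\simeq\operatorname*{colim}_{\pi}\prod_i\mathrm{Conf}_{S_i}(\mathbb R^k),$$
familiar from stratifying configurations by their last coordinates.

## 5. Contexts with one hole

We work in the plain setting. By [Bia, Proposition 5.5], presheaves on $\dot{\mathcal T}^n(\mathcal C)$ are equivalent to graded $(\infty,n)$-categories truncated to degrees $0$ and $1$, with degree zero part $\mathcal C$. Evaluation at $x\in\partial_n\mathcal C$ corresponds to taking the $n$-morphisms of degree one with boundary $x$.

This evaluation is corepresented both by the representable presheaf and by the truncation of $\mathcal C[x]$. Thus
$$\dot{\mathcal T}^n(\mathcal C)(y,x)\simeq\mathrm{Ctx}(x;y),\tag{5.1}$$
naturally in $\mathcal C$, and composition is substitution of one context into another.

*Proof of Corollary B.1.* We start with Conjecture 5.29. Theorem B with one hole shows inductively that $\mathrm{Ctx}(x;y)$ preserves finite products in $(\mathcal C,x,y)$, because bar constructions do.

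Take $\mathcal C=\mathbf B^nM$, which is a commutative monoid in $\mathrm{Cat}_n$. Its category $U_k$ of $k$-dimensional contexts with one hole is then a commutative monoid. Substituting the identity gives a map of commutative monoids $U_k\to\mathbf B^{n-k}M$. We claim that
$$U_k\simeq\mathbf B^{n-k}(S^{k-1}\otimes M)$$
and that this map is the fold map, where $\otimes$ denotes the tensoring of commutative monoids over spaces.

For $k=0$ both sides are a point. Assume the claim for some $k<n$. By Theorem B, $U_{k+1}$ is the two-sided bar construction of
$$\mathbf B^{n-k-1}M\longleftarrow\mathbf B^{n-k-1}(S^{k-1}\otimes M)\longrightarrow\mathbf B^{n-k-1}M.$$
This is a pushout of commutative monoids. Delooping is a left adjoint, so the pushout is $\mathbf B^{n-k-1}(S^k\otimes M)$, as claimed.

The category $\dot{\mathcal T}^n(\mathbf B^nM)$ has one object up to equivalence and is symmetric monoidal [Bia, Lemma 5.6 and Proposition 5.13]. By (5.1) it is $\mathbf B(S^{n-1}\otimes M)$. Its presheaf of $n$-morphisms is $M$, with the action given by the fold map.

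If $S_\bullet$ is a finite simplicial model of $S^{n-1}$, then $S^{n-1}\otimes M$ is the realisation of the simplicial monoid $M^{S_\bullet}$. This realisation is $\mathrm{SP}(S^{n-1},M)$, which proves the conjecture.

Conjecture 5.7 asserts in particular that $\partial_n\mathcal C\to\dot{\mathcal T}^n(\mathcal C)^\simeq$ is an equivalence. Let $\mathcal C$ be a 2-category containing an adjunction $l\dashv r$ with unit $\eta$ and counit $\epsilon$, where $l\colon p\to q$ and $p\not\simeq q$. One may take the inclusion $\{0\}\to[1]$ in the 2-category of finite posets. Consider the boundaries $x=(l,l)$ and $y=(\mathrm{id}_p,rl)$, and the contexts
$$\alpha\mapsto r\alpha\circ\eta\ \in\mathrm{Ctx}(x;y),\qquad\beta\mapsto\epsilon l\circ l\beta\ \in\mathrm{Ctx}(y;x).$$
Interchange and the triangle identities show that they are mutually inverse. So $x$ and $y$ are equivalent in $\dot{\mathcal T}^2(\mathcal C)$, although they lie in different components of $\partial_2\mathcal C$. The same argument in $\Sigma^{n-2}\mathcal C$ treats every $n\ge2$. ∎

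## 6. Computads

### 6.1. Familial functors

**Definition 6.1.** Let $\mathrm{Cptd}_{-1}$ be a point, on which $F$ takes as value the initial category. Inductively, $\mathrm{Cptd}_k$ is the $\infty$-category of pairs $(\Gamma,X\to\partial_kF\Gamma)$ with $\Gamma\in\mathrm{Cptd}_{k-1}$, and $F(\Gamma,X)=(F\Gamma)[X]$.

Let $\mathcal P$ be a presheaf $\infty$-category with terminal object $1$. A functor $G\colon\mathcal P\to\mathcal S$ is *familial* if each fibre of $G\to G(1)$ is corepresentable. Familial functors preserve weakly contractible limits, and they are closed under finite limits and coproducts.

A natural transformation is *cartesian* if its naturality squares are pullbacks. Equivalently, $G\to H$ is cartesian if $G\simeq H\times_{H(1)}G(1)$. A *cover* is a cartesian transformation that is objectwise surjective on components. The following facts come from comparing fibres, and from descent in $\mathcal S$.

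1. Cartesian transformations are closed under composition, under pullback, and under limits in the arrow category. If $g$ and $gf$ are cartesian, so is $f$.
2. If $f$ is a cover and $gf$ is cartesian, then $g$ is cartesian.
3. If $G\to H$ is cartesian and $H$ is familial, so is $G$. The converse holds for a cover.
4. For a diagram of cartesian transformations, the maps to its colimit are cartesian.

**Lemma 6.2.** *If $G$ is familial, then the pairs $(\Gamma,X\to G(\Gamma))$ form a presheaf $\infty$-category. On it the functor $X$ is familial, and familial functors of $\Gamma$ remain familial.*

*Proof.* Colimits of pairs are computed componentwise. Consider the evaluations of the presheaf $\Gamma$, and the fibres $X_g$ of $X\to G(1)$ over points $g\in G(1)$. These functors preserve colimits and are jointly conservative.

They are also corepresentable. The evaluations are corepresented by pairs with representable $\Gamma$ and empty $X$. If $R_g$ corepresents the fibre of $G$ over $g$, then $X_g$ is corepresented by $(R_g,*\to G(R_g))$, where the point is the universal element. The first assertion now follows from [Lur, Corollary 5.1.6.11].

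We have just seen that $X$ is familial. The projection to $\mathcal P$ is a right adjoint, so composing with it preserves corepresentability. ∎

### 6.2. Proof of Theorem C

Apply Notation 4.4 to $\mathcal C=F\Gamma$, so that $B$, $C$ and $L_T$ become functors on $\mathrm{Cptd}_k$. Put
$$E_T=L_T\times_{B^T}C^T,$$
and let $\mathrm{ev}\colon E_T\to C$ fill all the holes. We write $L_1$, $E_1$ and $\Lambda_1$ when $T$ is a singleton.

**Proposition 6.3.** *For every $k$, $\mathrm{Cptd}_k$ is a presheaf $\infty$-category, the functors $B$ and $C$ are familial, and each $\mathrm{ev}\colon E_T\to C$ is cartesian.*

*Proof.* For $k=0$ we have $\mathrm{Cptd}_0=\mathcal S$ and $B=*$. In the plain setting $C$ is the identity functor, and $\mathrm{ev}$ is the identity or has empty source.

In the symmetric monoidal setting $C(X)=\coprod_r(X^r)_{h\Sigma_r}$, which is familial, and $\mathrm{ev}$ is the multiplication $C\times C^T\to C$. Its fibre over a finite family $(x_i)_{i\in I}$ is the set of maps $I\to T\sqcup\{*\}$. This does not depend on the $x_i$, so $\mathrm{ev}$ is cartesian.

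Assume the statement for $k$. Then $\partial_{k+1}=C\times_BC$ is familial, so $\mathrm{Cptd}_{k+1}$ is a presheaf $\infty$-category by Lemma 6.2. From now on all functors are defined on $\mathrm{Cptd}_{k+1}$. Let $Z$ be any such functor with a map to $C\times_BC$.

*Step 1: splitting a layer is cartesian.* For $T=T'\sqcup T''$, filling one or the other set of holes gives a map
$$E_T\to E_{T'}\times_CE_{T''}.$$
Both sides are cartesian over $C$, so this map is cartesian by (1). It lies over $C^T$. Pull it back along the map $Z^T\to C^T$ that takes targets in the coordinates $T'$ and sources in the coordinates $T''$. The result is the splitting map
$$\Lambda_T(Z)\to\Lambda_{T'}(Z)\times_C\Lambda_{T''}(Z).$$
Every arrow in the diagram of Corollary 4.5 is a composite of pullbacks of such maps, and is therefore cartesian.

*Step 2: the functor of $(k+1)$-morphisms is familial.* Let $\mathrm{Lin}_m(Z)$ be the $m$-fold fibre product of $\Lambda_1(Z)$ over $C$, with $\mathrm{Lin}_0(Z)=C$. Let $\mathrm{Lin}(Z)$ be the coproduct over all $m$. By Step 1 and (4), the composition map
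$$\mathrm{Lin}(Z)\to C'(Z)$$
is cartesian. It is a cover, because every ordered partition refines to a linear order and $\Sigma_r$ permutes the linear orders transitively.

Now let $X$ be the functor of $(k+1)$-generators. Then $\Lambda_1(X)=E_1\times_CX$ is familial, hence so is $\mathrm{Lin}(X)$. By (3), $C'(X)$ is familial.

*Step 3: whiskering is cartesian.* A context with one hole acts on every layer of a sequence. This gives maps
$$w_m\colon L_1\times_B\mathrm{Lin}_m(X)\to\mathrm{Lin}_m(X).$$
The map $w_0$ is $\mathrm{ev}$, which is cartesian. Composition of contexts gives a map $L_1\times_BE_1\to E_1$ between functors that are cartesian over $C$, so it is cartesian too. The map $w_1$ is its pullback along $X\to C$. Finally, $w_m$ is an iterated fibre product of copies of $w_1$ over $w_0$. So all $w_m$ are cartesian.

*Step 4: filling holes is cartesian.* Put $Z=X\sqcup(T\times C'(X))$. Sending each generator to the morphism that it names gives a map $e\colon C'(Z)\to C'(X)$.

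By Theorem A, the functor $E_T$ in dimension $k+1$ is the summand of $C'(Z)$ of degree one in each copy of $C'(X)$. The map $\mathrm{ev}$ is the restriction of $e$. So it suffices to show that $e$ is cartesian.

Put $Z'=X\sqcup(T\times\mathrm{Lin}(X))$. By Step 2, both maps in
$$\mathrm{Lin}(Z')\to\mathrm{Lin}(Z)\to C'(Z)$$
are covers. Whiskering preserves composition. The composite of these covers with $e$ therefore factors as
$$\mathrm{Lin}(Z')\to\mathrm{Lin}(X)\to C'(X),$$
where the first map expands each layer whose generator is a sequence. On each summand this first map is a fibre product over $C$ of identities and maps $w_m$. It is cartesian by Step 3. The second map is cartesian by Step 2, so $e$ is cartesian by (2). ∎

*Proof of Theorem C.* The first assertion is part of Proposition 6.3. For $j\le n$, the space of $j$-morphisms of $F\Gamma$ depends only on the generators of dimension at most $j$, by Theorem A. It is therefore a familial functor of $\Gamma$. The spaces of $j$-morphisms jointly preserve and detect limits of $(\infty,n)$-categories, so $F$ preserves weakly contractible limits. ∎

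## 7. The pasting theorem in dimension two

Let $\Gamma$ be a plain 2-computad with sets of generators. Apply Notation 4.4 to the free category on its 1-generators, with $Z$ the set of 2-generators. Then $C$ is the set of paths. An element of $\Lambda_T(Z)$ is a composable word in 1-generators and 2-generators, in which the 2-generators are labelled bijectively by $T$.

By Corollary 4.5, the space of 2-morphisms of degree $r\ge1$ in $F\Gamma$ is $W_{h\Sigma_r}$ for a regular cell complex $W$. It has one cell for each ordered partition $\pi$ and each composable sequence of layers indexed by $\pi$. That cell is a copy of the corresponding face of the permutohedron.

The vertices of $W$ are labelled sequences of $r$ whiskered generators, and its edges are interchange moves. Thus $\pi_0(W_{h\Sigma_r})$ is the usual set of 2-morphisms of degree $r$ in the free strict 2-category; compare [JS]. To prove Theorem D we must decide when all components of $W_{h\Sigma_r}$ are contractible.

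An edge of $W$ has one layer containing two generators. We orient it from the vertex where the left generator is applied first to the vertex where the right one is applied first. The following argument is an instance of the Morse theory of [BB].

**Lemma 7.1.** *A component $W_0$ of $W$ without oriented cycles is contractible, and its stabiliser in $\Sigma_r$ is trivial.*

*Proof.* Each cell has a *first vertex*, at which the generators of every layer are applied from left to right. Every other vertex of the cell is reached from it along oriented edges.

Let $w=(\lambda_1,\dots,\lambda_r)$ be a vertex. Consider the path lying between $\lambda_i$ and $\lambda_{i+1}$. Call $i$ *free* if, in this path, the target of the $i$-th generator ends at or before the point where the source of the next generator begins.

A run of consecutive layers of $w$ is the left-to-right splitting of a single layer exactly when all indices inside the run are free. That layer is then unique. So the cells with first vertex $w$ correspond to the subsets of the set of free indices. They are precisely the faces containing $w$ of a single cell $D_w$.

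The component $W_0$ has finitely many vertices, since the source path and the list of generators are constant on it. Number the vertices so that oriented edges decrease the number. Build $W_0$ by adding, in this order, each vertex $w$ together with the cells having $w$ as first vertex.

If $w$ has no free index, this adds an isolated point. Otherwise it attaches the polytope $D_w$ along the union of its faces not containing $w$. That union is contractible, so the homotopy type does not change.

Hence $W_0$ is equivalent to the set of its vertices without free indices. As $W_0$ is connected, there is exactly one such vertex. The stabiliser of $W_0$ fixes it, and $\Sigma_r$ acts freely on vertices. ∎

*Proof of Theorem D.* Suppose that there are no bubbles, and draw a vertex of $W$ as a planar string diagram. We claim that every connected component of the diagram meets its top or bottom boundary.

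Otherwise, let $G$ be a component that meets neither. In each face of $G$, a thin collar of $G$ is connected and misses the rest of the diagram, so it is labelled by a single object. Erasing all other components therefore leaves a well-labelled diagram. It has at least one generator and empty boundary, so it is a bubble. This proves the claim.

Forget the labels of the regions. Add one node joining all incoming wires, another joining all outgoing wires, and a wire on the far left between these two nodes. The resulting diagram is connected. An oriented path in $W$ gives a sequence of interchange moves on it, all of the same handedness.

Delpeuch and Vicary [DV] prove that interchange moves of a fixed handedness are strongly normalising on connected string diagrams. Hence $W$ has no oriented cycles. By Lemma 7.1, all components of $W_{h\Sigma_r}$ are contractible, and the functor to the strict 2-category is an equivalence.

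Conversely, let $\beta$ be a bubble of degree $m\ge1$ at an object $o$, and lift it to $F\Gamma$. The endomorphisms of $\mathrm{id}_o$ in $F\Gamma$ form an $E_2$-space, so the braiding gives a loop at $\beta\circ\beta$.

Let $\mathrm{Br}$ be the braided monoidal groupoid of braids. There is a functor $F\Gamma\to\mathbf B^2\mathrm{Br}$ that sends every 2-generator to the object with one strand. It sends our loop to the braid crossing two blocks of $m$ strands, which is nontrivial. So $F\Gamma$ has a space of 2-morphisms that is not discrete, and it is not equivalent to a strict 2-category. ∎
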